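\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\subjclass[2020]{05D10, 11B25}

\begin{document}
\title[One Extra Color]{One Extra Color for Arithmetic Progressions in
  Arbitrary Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\{1,\dots,m\}$ can be colored with $r$ colors so that no
$k$-term arithmetic progression is monochromatic, where $k$ is large in
terms of $r$. We show that $r+1$ colors then suffice for all of $\Z$ if
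only $m$ prescribed common differences have to be avoided, and hence
for every set of at most $m^{4/7}$ integers. We also show that, as
$k\to\infty$, every set of $n$ integers has a progression-free subset
at least $1-o(1)$ times as large as the largest one in $\{1,\dots,n\}$,
uniformly in $n$. These results give approximate answers, for long
progressions, to questions of Graham and Erd\H{o}s.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper goes back to a question of Ron Graham
\cite{cl,graham}. Write $[n]=\{1,\dots,n\}$, and call a coloring of a
set of integers \emph{$k$-good} if no $k$-term arithmetic progression
with positive difference is monochromatic. The van der Waerden number
$W(k,r)$ is the least $n$ for which $[n]$ has no $k$-good coloring with
$r$ colors. Let $W^*(k,r)$ be the least size of \emph{any} set of
integers with no such coloring. Certainly $W^*(k,r)\le W(k,r)$, and
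Graham wanted to know how much can be gained by leaving the interval.
In particular, he asked whether $W(k,2)-W^*(k,2)$ is unbounded and
whether $W^*(k,2)/W(k,2)$ tends to $1$.

The smallest case appeared as a puzzle in \cite{blog}, and Noam Elkies
showed that $W^*(3,2)=W(3,2)=9$. He ran through the families of triples
of indices in which any two triples can be progressions of one
increasing sequence. Liu and Stanley \cite{ls} proved his conjecture
that there are $2^{\binom{n-1}{2}}$ such families on $n$ indices, so a
search of this kind cannot be taken much further. Nor is the interval
always best, since $W^*(4,2)\le 27$ while $W(4,2)=35$; see
\cite{graham}.

There is an older version of the question for subsets in place of
colorings. Let $R_k(n)$ be the largest size of a subset of $[n]$ with
no $k$-term progression, and let $G_k(n)$ be the largest integer such
that every set of $n$ integers has a subset of that size with no
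$k$-term progression. For example, the set $\{1,3,4,5,7\}$ contains the
progressions
\[ 135,\qquad 147,\qquad 345,\qquad 357, \]
and no element lies in all four, whereas $\{1,2,4,5\}$ contains none.
Thus $G_3(5)<R_3(5)$. Koml\'os, Sulyok and Szemer\'edi \cite{kss}
proved that $G_k(n)\ge cR_k(n)$ for a small absolute constant $c>0$,
and Semchankau \cite{sem} obtained $c=\frac14-o(1)$ along a sequence of
values of $n$. Erd\H{o}s asked how the two functions are related, and
in particular whether $G_3(n)/R_3(n)$ tends to $1$ \cite{bloom}.

We show that for long progressions the interval is close to extremal
in both problems. Fix $0<\gamma<\frac12$, and let $k$ be large in terms
of $\gamma$. The sharpest statement about colorings counts common
differences. Let $V(k,r)$ be the least size of a set $D$ of positive
integers such that every $r$-coloring of $\Z$ has a monochromatic
$k$-term progression with difference in $D$. (Infinite sets of this
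kind were studied by Brown, Graham and Landman \cite{bgl}.) In
Theorem~\ref{thm:color} and Corollary~\ref{cor:inter} we prove that
the two sequences interlace:
\begin{equation}\label{eq:inter}
  V(k,r)<W(k,r)<V(k,r+1),\qquad r\le k^\gamma .
\end{equation}
For Graham's function this gives
\begin{equation}\label{eq:star}
  W(k,r)^{4/7}<W^*(k,r+1)\le W(k,r+1),\qquad r\le k^\gamma .
\end{equation}
So, up to a fixed power, passing from intervals to arbitrary sets is
worth at most one color. For larger $r$ the same inequalities hold with
$\lceil rk^{-\gamma}\rceil$ extra colors. In Section~\ref{sec:dens} we
prove that
\begin{equation}\label{eq:dens}
  (1-3k^{-\gamma})R_k(n)\le G_k(n)\le R_k(n)\qquad\text{for all } n\ge1,
\end{equation}
so the best constant in the theorem of Koml\'os, Sulyok and
Szemer\'edi tends to $1$ with $k$. We do not settle Graham's two
questions as he posed them, since \eqref{eq:star} spends a color and a
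power. Nor do we settle the case $k=3$ of Erd\H{o}s's question. What we
can prove without an extra color is Corollary~\ref{cor:almost}.

All of these results come from one construction. As in \cite{kss} and
in Ruzsa's modeling lemma \cite{ruzsa}, we map the integers to a short
interval by multiplying by a real number, reducing modulo $1$, and
rounding. The last two steps damage most progressions. The classical
remedy is to restrict to arcs on which no damage occurs, which divides
the size of a subset, or multiplies the number of colors, by a
constant. Instead we attach to each point a label in $\{0,1,\dots,s\}$,
where $s=\lceil k^\gamma\rceil$, so that a damaged progression receives
every nonzero label, while a progression that avoids the label $0$
receives only one label. Deleting the rarest nonzero label leads to
\eqref{eq:dens}. Giving a new color to each point whose label equals
its old color leads to \eqref{eq:inter}.

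The closest earlier work is that of Fox and Hunter \cite{fh}. Using a
dilation by a least common multiple, they found a subset of $\Z/p\Z$ of
density $O(1/\log k)$ that meets every $k$-term progression which wraps
around. One such set is what the density problem requires, and theirs
could be used to prove \eqref{eq:dens} with an error term of order
$1/\log k$. The coloring problem requires many disjoint sets of this
kind, together with control of the progressions inside their union.
For this we use cells that shrink geometrically toward the point where
the circle is cut and label them by the local lemma, an idea taken from
the superexponential lower bound for $W(k,2)$ in \cite{openai}. The
device of forbidding different colors in different places occurs in
\cite{bct} and \cite{hunter}.

\section{Straight progressions}\label{sec:straight}

For real $u$ we write $\fl u$, $\{u\}$ and $\|u\|$ for the integer
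part, the fractional part, and the distance to the nearest integer. In
this section and the next, a \emph{$k$-progression} in $\R$ or $\R^2$
is a sequence $u_j=u_0+j\alpha$, $0\le j<k$, where $\alpha=0$ is
allowed. Throughout the paper $\gamma\in(0,\frac12)$ is fixed, $k$ is
sufficiently large in terms of $\gamma$, and $s=\lceil k^\gamma\rceil$.

\begin{defn}
A progression $(u_j)$ in $\R$ is \emph{straight} if the integers
$\fl{u_j}$ form an arithmetic progression, or equivalently if the
numbers $\{u_j\}$ do. A progression in $\R^2$ is \emph{straight} if
both of its coordinates are.
\end{defn}

\begin{thm}\label{thm:label}
There is a map $\Lambda\colon\R^2\to\{0,1,\dots,s\}$ such that every
$k$-progression $P$ in $\R^2$ has the following properties.
\begin{enumerate}
\item[\emph{(a)}] If $P$ is not straight, then $\Lambda$ takes each of
  the values $1,\dots,s$ on $P$.
\item[\emph{(b)}] If $\Lambda$ is nonzero at every term of $P$, then
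  $\Lambda$ is constant on $P$ and $P$ is straight.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:label}. Two obstacles are
already visible in one dimension.

\begin{ex}\label{ex:obst}
The progression $0,\frac12,1,\frac32,\dots$ is not straight, and it has
only two terms modulo $1$. So $\Lambda$ cannot have period $1$. The
progression $-\beta,0,\beta,2\beta,\dots$ is not straight for any small
$\beta>0$. So $\Lambda$ must take all nonzero values arbitrarily close
to $0$.
\end{ex}

Accordingly, we sort the real numbers into cells by two pieces of data,
one for each obstacle.

\begin{defn}\label{defn:cell}
Put $b=\fl{\sqrt k/25}$. For each prime $p\le 20b$, take the least
power of $p$ that is at least $b$, and let $\ell$ be the product of
these powers. Define $\mu\colon\R\to\Z/b\Z$ by
\[ \mu(u)=\fl{\,b\log_2\|u\|\,}\bmod b \]
for $u\notin\Z$, and $\mu(u)=0$ for $u\in\Z$. The \emph{cell} of $u$ is
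\[ \kappa(u)=(\fl u\bmod \ell,\ \mu(u))\in
   \Gamma:=\Z/\ell\Z\times\Z/b\Z . \]
The cell of $(u,v)\in\R^2$ is $(\kappa(u),\kappa(v))\in\Gamma^2$.
\end{defn}

\begin{note}\label{note:ell}
There are at most $20b\le\sqrt k$ factors in $\ell$, each at most
$20b^2\le k$. Hence $\ell\le k^{\sqrt k}$. The function $\mu$ is even
and has period $1$. Since $k$ is large, we have $b\ge3$.
\end{note}

We first record what happens to a slow progression near an integer.

\begin{lem}\label{lem:near}
Consider a progression in $\R$ with at least $30b$ terms and difference
$\beta$, where $0<|\beta|\le 1/(20b)$. If some term $v$ satisfies
$\|v\|\le 4b|\beta|$, then $\mu$ takes all $b$ values on the
progression.
\end{lem}

\begin{proof}
At least $13b$ terms lie on one side of $v$. We may reverse the
progression, negate it, and translate it by an integer. So we may
assume that $\beta>0$, that $|v|\le4b\beta$, and that
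\[ v,\ v+\beta,\ \dots,\ v+13b\beta \]
are all terms. The last of these is at least $9b\beta$. Let $w$ be the
first of them that is at least $4b\beta$, so $w<(4b+1)\beta$. Let $w'$
be the first that is at least $2w$. It exists, and
\[ w'<(8b+3)\beta\le 9b\beta<\tfrac12 . \]
Thus $\|u\|=u$ for the terms $u$ from $w$ to $w'$. Along these terms
$b\log_2u$ increases at each step by at most
\begin{equation}\label{eq:step}
  b\log_2\Bigl(1+\frac1{4b}\Bigr)<1,
\end{equation}
and it increases by at least $b$ in all. Its integer part therefore
runs through at least $b$ consecutive integers.
\end{proof}

\begin{lem}\label{lem:many}
A $k$-progression in $\R$ that is not straight meets at least $b$
cells.
\end{lem}

\begin{proof}
Let $u_j=u_0+j\alpha$. By Dirichlet's approximation theorem there are
integers $a$ and $1\le q\le20b$ such that $\beta:=q\alpha-a$ satisfies
$|\beta|\le1/(20b)$. After dividing by a common factor we may assume
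that $\gcd(a,q)=1$. For $0\le iq<k$ put
\[ v_i=u_{iq}-ia=u_0+i\beta . \]
Since $k\ge625b^2$, there are at least $k/q\ge30b$ such indices $i$.

Suppose first that $\fl{v_i}$ is not constant. Then $\beta\ne0$, and
some $v_i$ lies within $|\beta|$ of an integer. By
Lemma~\ref{lem:near}, $\mu(u_{iq})=\mu(v_i)$ takes $b$ values.

Otherwise $\fl{u_{iq}}=\fl{u_0}+ia$ for all $i$. The progression is not
straight, so $q\ge2$. Let $p$ be a prime factor of $q$. Then $p\le20b$
and $p\nmid a$, so the order of $a$ in $\Z/\ell\Z$ is divisible by the
full power of $p$ in $\ell$. This power is at least $b$. Hence
$\fl{u_{iq}}$ takes at least $b$ values modulo $\ell$.
\end{proof}

At the other extreme, a progression that meets very few cells can only
take very special steps. For a positive integer $h$ put
\begin{equation}\label{eq:S}
  S_h=\{(a,e)\in\Gamma : h!\,a=0,\ e\in\{-1,0,1\}\}.
\end{equation}
This set is symmetric, contains $0$, and has at most $3\cdot h!$
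elements.

\begin{cor}\label{cor:few}
Suppose that a $k$-progression $(u_j)$ in $\R$ meets at most $h$ cells,
where $h<b$. Then it is straight, and
$\kappa(u_{j+1})-\kappa(u_j)\in S_h$ for $0\le j<k-1$.
\end{cor}

\begin{proof}
It is straight by Lemma~\ref{lem:many}. The integers $\fl{u_j}$ thus
form a progression with more than $h$ terms and at most $h$ values
modulo $\ell$. Its difference has order at most $h$ in $\Z/\ell\Z$, and
so is annihilated by $h!$.

The numbers $\{u_j\}$ form a progression in $[0,1)$, whose difference
$\beta$ satisfies $|\beta|<1/(k-1)\le1/(20b)$. If $\beta=0$, then
$\mu(u_j)$ is constant. If $\beta\ne0$, then Lemma~\ref{lem:near} shows
that $\|u_j\|>4b|\beta|$ for every $j$. As $\|u_j\|$ and $\|u_{j+1}\|$
differ by at most $|\beta|$, the ratio of the larger to the smaller is
at most $1+1/(4b)$. By \eqref{eq:step} we get
$\mu(u_{j+1})-\mu(u_j)\in\{-1,0,1\}$.
\end{proof}

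\section{Labeling the cells}\label{sec:label}

The map $\Lambda$ will depend only on the cell of a point, and it will
be chosen at random. To carry this out we need to know that there are
not too many ways for a progression to pass through the cells.

\subsection*{The number of itineraries}

The \emph{itinerary} of a $k$-progression in $\R$ or $\R^2$ is the
sequence of the cells of its terms. For a progression
$u_j=u_0+j\alpha$ in $\R$ we can write
\begin{equation}\label{eq:carry}
  \fl{u_j}=\fl{u_0}+j\fl\alpha+c_j,\qquad
  c_j=\fl{\{u_0\}+j\{\alpha\}} .
\end{equation}
We call the sequence of pairs $(c_j,\mu(u_j))$ the \emph{shape} of the
progression. It depends only on $\{u_0\}$ and $\{\alpha\}$.

\begin{lem}\label{lem:shape}
The $k$-progressions in $\R$ have at most $k^{13}$ shapes.
\end{lem}

\begin{proof}
Given $L\ge1$ lines in the plane, the \emph{position} of a point
records, for each line, whether the point is on it and if not on which
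side it lies. There are at most $2L^2+1\le3L^2$ positions.

We may assume that $u_0,\alpha\in[0,1)$, so that $0\le u_j<k$. Put
$T=\lceil3\log_2k\rceil$, and call an index $j$ \emph{near} if
$\|u_j\|<2^{-T}$. In the plane with coordinates $(u_0,\alpha)$ draw the
lines
\[ u_0+j\alpha=a\qquad\text{and}\qquad u_0+j\alpha=a\pm2^{-t/b} \]
for all integers $0\le j<k$, $0\le a\le k$ and $0\le t\le bT$. There
are at most $k^3$ of them. The position of $(u_0,\alpha)$ determines
every $c_j$, the set of near indices, and $\mu(u_j)$ for every $j$ that
is not near. So there are at most $3k^6$ possibilities for these data.

It remains to count the possible values of $\mu$ at the near indices.
If there is at most one near index, there are at most $b$
possibilities. Otherwise let $i$ and $i'$ be near indices at which
$\|u_j\|$ is smallest and second smallest. For each near $j$, let
$\eps_j$ be $u_j$ minus its nearest integer, so $|\eps_j|<k^{-3}$. We
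have
\[ (i'-i)u_j=(i'-j)u_i+(j-i)u_{i'} . \]
It follows that for every near $j$,
\begin{equation}\label{eq:eps}
  (i'-i)\eps_j=(i'-j)\eps_i+(j-i)\eps_{i'} ,
\end{equation}
because the two sides differ by an integer of absolute value less than
$3k^{-2}$. Put $\delta=|\eps_{i'}|$. By \eqref{eq:eps} and the choice
of $i$ and $i'$,
\[ \delta\le|\eps_j|\le2k\delta\qquad\text{for all near } j\ne i . \]
If $\delta=0$, then $\mu(u_j)=0$ at all near indices. If $\delta>0$,
choose a power $\lambda$ of $2$ with $1\le\lambda\delta<2$. For near
$j\ne i$ we then have
\[ \mu(u_j)=\fl{\,b\log_2|\lambda\eps_j|\,}\bmod b,\qquad
   1\le|\lambda\eps_j|<4k . \]
Once $i$ and $i'$ are given, \eqref{eq:eps} expresses $\lambda\eps_j$
as a fixed nonzero linear form in the point
$(\lambda\eps_i,\lambda\eps_{i'})$. Draw the lines on which one of
these forms equals $\pm2^{t/b}$ for an integer
$0\le t\le b\log_2(4k)$. There are at most $k^2$ of them, and the
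position of the point determines $\mu(u_j)$ for all near $j\ne i$.

There are at most $k^2$ choices for $(i,i')$, at most $3k^4$ positions,
and $b$ choices for $\mu(u_i)$. Hence the number of shapes is at most
\[ 3k^6\,(b+1+3bk^6)\le k^{13}. \qedhere \]
\end{proof}

\begin{cor}\label{cor:count}
The following hold for $k$-progressions in $\R^2$.
\begin{enumerate}
\item[\emph{(a)}] There are at most $\ell^4k^{26}$ itineraries.
\item[\emph{(b)}] A given cell occurs in at most $k^{34}$ itineraries
  that have a repeated entry.
\end{enumerate}
\end{cor}

\begin{proof}
An itinerary in $\R^2$ is a pair of itineraries in $\R$, and if it has
a repeated entry then so do both of these. It is therefore enough to
prove the bounds $\ell^2k^{13}$ and $k^{17}$ in $\R$.

By \eqref{eq:carry}, an itinerary in $\R$ is determined by the shape
and by the residues of $\fl{u_0}$ and $\fl\alpha$ modulo $\ell$. This
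gives the first bound. For the second, choose the shape, and choose
indices $j<j'$ at which the same cell occurs. Then
\[ (j'-j)\fl\alpha\equiv c_j-c_{j'}\pmod\ell , \]
which leaves at most $k$ residues for $\fl\alpha$. An index at which
the given cell occurs now determines $\fl{u_0}$ modulo $\ell$. In all
we have made at most $k^{13}\cdot k^2\cdot k\cdot k$ choices.
\end{proof}

\subsection*{The random choice}

We use the local lemma of Erd\H{o}s and Lov\'asz in the following form.
It is the general form \cite[Chapter~5]{as} with the weight of each
event taken to be twice its probability.

\begin{lem}\label{lem:lll}
Consider finitely many events, each determined by a specified subset of
a family of independent random variables. Suppose that for each event
$E$, the probabilities of the events that share a variable with $E$,
including $E$ itself, have sum at most $\frac14$. Then with positive
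probability none of the events occurs.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
Put
\[ \eta=\tfrac12\bigl(\tfrac12-\gamma\bigr),\qquad \rho=k^{-\eta},
   \qquad h=\lceil40/\eta\rceil,\qquad \Delta=(3\cdot h!)^2 . \]
The numbers $\eta$, $h$ and $\Delta$ depend only on $\gamma$, and we
have $h<b$ since $k$ is large. Let $N=S_h\times S_h\subseteq\Gamma^2$,
with $S_h$ as in \eqref{eq:S}. Then $N=-N$, $0\in N$ and
$\#N\le\Delta$. Call two distinct cells of $\Gamma^2$ \emph{adjacent}
if their difference lies in $N$.

For $v\in\Gamma^2$ let $Z_v$ be independent random variables, each
equal to $i$ with probability $\rho/s$ for $1\le i\le s$, and equal to
$0$ otherwise. Define
\[ \Lambda(v)=\begin{cases}
   Z_v, & \text{if $Z_w=0$ for every cell $w$ adjacent to $v$};\\
   0, & \text{otherwise}.\end{cases} \]
We give each point of $\R^2$ the label of its cell. By construction, no
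two adjacent cells both have nonzero labels. The label $\Lambda(v)$ is
determined by the variables $Z_w$ with $w\in v+N$, and for
$1\le i\le s$,
\begin{equation}\label{eq:prob}
  \Pr(\Lambda(v)=i)\ge\frac\rho s\,(1-\Delta\rho)\ge\frac\rho{2s}.
\end{equation}

Call a subset of $\Gamma^2$ a \emph{trace} if it is the set of cells
met by some $k$-progression. For each trace $F$ with $\#F>h$, let $E_F$
be the event that at least one of the following happens:
\begin{enumerate}
\item[(i)] every cell of $F$ has a nonzero label;
\item[(ii)] $\#F\ge b$, and one of $1,\dots,s$ is not the label of any
  cell of $F$.
\end{enumerate}
The probability of (i) is at most $\rho^{\#F}$. To bound the
probability of (ii), note that $v+N$ meets $v'+N$ for at most
$\Delta^2$ cells $v'$. So we can greedily choose at least
$\#F/\Delta^2$ cells $v\in F$ for which the sets $v+N$ are pairwise
disjoint. Their labels are independent. By \eqref{eq:prob}, the
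probability of (ii) is at most
\begin{equation}\label{eq:miss}
  s\exp\Bigl(-\frac{\rho\,\#F}{2s\Delta^2}\Bigr).
\end{equation}

Below, $c$ denotes a positive constant depending only on $\gamma$. We
have $\rho^h\le k^{-40}$ and $\rho b/s\ge ck^{\eta}$. Hence
\[ \Pr(E_F)\le2k^{-40}\qquad\text{if } h<\#F<k . \]
Also $\rho k/s\ge\frac12k^{1/2+\eta}$, so
\[ \Pr(E_F)\le\exp(-ck^{1/2+\eta})\qquad\text{if } \#F=k . \]
A trace with fewer than $k$ cells comes from an itinerary with a
repeated entry. Therefore Corollary~\ref{cor:count} and
Note~\ref{note:ell} give, for every cell $v$,
\[ \sum_{F\ni v}\Pr(E_F)\le
   2k^{-6}+k^{4\sqrt k+26}\exp(-ck^{1/2+\eta})\le k^{-5}. \]
The event $E_F$ is determined by the variables $Z_w$ with $w\in F+N$.
It shares a variable with $E_{F'}$ only if $F'$ meets $F+N+N$, a set of
at most $k\Delta^2$ cells. The sum in Lemma~\ref{lem:lll} is thus at
most $\Delta^2k^{-4}\le\frac14$. Fix an outcome in which no event $E_F$
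occurs.

Let $P$ be a $k$-progression in $\R^2$, with trace $F$. If $P$ is not
straight, then Lemma~\ref{lem:many}, applied to a coordinate that is
not straight, gives $\#F\ge b$. Since (ii) does not happen, we obtain
part (a).

Now suppose that $\Lambda$ is nonzero at every term of $P$. Since (i)
does not happen for any trace with more than $h$ cells, we have
$\#F\le h$. Apply Corollary~\ref{cor:few} to each coordinate. It shows
that $P$ is straight, and that consecutive terms of $P$ lie in equal or
adjacent cells. They cannot lie in adjacent cells, because both labels
are nonzero. Hence $P$ lies in a single cell, and part (b) follows.
\end{proof}

\section{One extra color}\label{sec:color}

We now return to the integers, where all progressions are understood to
have nonzero difference. Fix a map $\Lambda$ as in
Theorem~\ref{thm:label}.

\begin{defn}\label{defn:phi}
Let $m$ be a positive integer and $\theta\in[0,1)$. For $x\in\Z$ put
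\[ \pi(x)=(m\theta x,\ \theta x)\in\R^2,\qquad
   \phi(x)=1+\fl{m\{\theta x\}}\in[m]. \]
We say that $\theta$ \emph{collapses} a positive integer $d$ if
$\|\theta d\|<1/(m(k-1))$.
\end{defn}

\begin{note}\label{note:coll}
If $\theta$ is uniform on $[0,1)$, then $\theta d$ is uniform modulo
$1$. So a given $d$ is collapsed with probability $2/(m(k-1))$.
\end{note}

The linear map $\pi$ sends each $k$-term progression of integers to a
$k$-progression in $\R^2$. The next lemma says when $\phi$ respects it
as well.

\begin{lem}\label{lem:phi}
Let $P$ be a $k$-term progression of integers with difference $d>0$. If
$\pi(P)$ is straight and $\theta$ does not collapse $d$, then $\phi(P)$
is a $k$-term progression in $[m]$.
\end{lem}

\begin{proof}
We have $\phi(x)=1+\fl{m\theta x}-m\fl{\theta x}$. Both integer parts
run through arithmetic progressions as $x$ runs through $P$, and hence
so does $\phi(x)$. Suppose that $\phi$ is constant on $P$. Then the $k$
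numbers $\{\theta x\}$, $x\in P$, lie in a half-open interval of length
$1/m$. They form a progression whose difference is congruent to
$\theta d$ modulo $1$. Thus $(k-1)\|\theta d\|<1/m$, contrary to the
hypothesis.
\end{proof}

The main theorem of the paper is the following.

\begin{thm}\label{thm:color}
Let $0<\gamma<\frac12$, and let $k$ be sufficiently large in terms of
$\gamma$. Suppose that $[m]$ has a $k$-good coloring with $r$ colors,
and let $D$ be any set of fewer than $m(k-1)/2$ positive integers. Then
$\Z$ can be colored with $r+\lceil rk^{-\gamma}\rceil$ colors so that
no $k$-term progression with difference in $D$ is monochromatic.
\end{thm}

\begin{proof}
By Note~\ref{note:coll} we can choose $\theta$ so that no element of
$D$ is collapsed. Let $\chi$ be the given coloring of $[m]$. Name its
$r$ colors by distinct pairs $(g,i)$ with $1\le g\le\lceil r/s\rceil$
and $1\le i\le s$. For each $g$ introduce a new color $*_g$. There are
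$\lceil r/s\rceil\le\lceil rk^{-\gamma}\rceil$ new colors. If $x\in\Z$
and $\chi(\phi(x))=(g,i)$, define
\[ \chi'(x)=\begin{cases}
   *_g, & \text{if } \Lambda(\pi(x))=i;\\
   (g,i), & \text{otherwise}.\end{cases} \]

Suppose that $\chi'$ is constant on a $k$-term progression $P$ with
difference in $D$. We claim that $\pi(P)$ is straight and that $\chi$
is constant on $\phi(P)$. By Lemma~\ref{lem:phi} this is impossible, as
$\chi$ is $k$-good.

If $P$ has an old color $(g,i)$, then $\chi(\phi(x))=(g,i)$ and
$\Lambda(\pi(x))\ne i$ for all $x\in P$. So the label $i$ is missing
from $\pi(P)$, which is therefore straight by
Theorem~\ref{thm:label}(a).

If $P$ has a new color $*_g$, then for all $x\in P$ we have
\[ \Lambda(\pi(x))\ne0\qquad\text{and}\qquad
   \chi(\phi(x))=(g,\Lambda(\pi(x))). \]
By Theorem~\ref{thm:label}(b), $\pi(P)$ is straight and $\Lambda$ is
constant on it. Hence $\chi$ is constant on $\phi(P)$. This proves the
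claim in both cases.
\end{proof}

When $r\le k^\gamma$ only one new color is used, so the next two
corollaries contain \eqref{eq:inter} and \eqref{eq:star}.

\begin{cor}\label{cor:inter}
Let $k$ be sufficiently large in terms of $\gamma$. For every $r\ge1$,
\[ V(k,r)<W(k,r)<V\bigl(k,\,r+\lceil rk^{-\gamma}\rceil\bigr). \]
\end{cor}

\begin{proof}
Put $m=W(k,r)-1$. Every $r$-coloring of $\Z$ has a monochromatic
$k$-term progression inside $[m+1]$, and its difference lies in $[m]$.
This gives the first inequality. By Theorem~\ref{thm:color}, the number
on the right is at least $m(k-1)/2$, which exceeds $m+1$.
\end{proof}

To pass from differences to points we use a theorem of Katz and Tao
\cite{kt}. It states that if $A$ and $B$ are finite sets of integers,
$H\subseteq A\times B$, and each of the four sets
\[ A,\qquad B,\qquad \{x+y:(x,y)\in H\},\qquad \{x+2y:(x,y)\in H\} \]
has at most $n$ elements, then $\{x-y:(x,y)\in H\}$ has at most
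$n^{7/4}$ elements.

\begin{cor}\label{cor:star}
Let $k$ be sufficiently large in terms of $\gamma$. For every $r\ge1$,
\[ W^*\bigl(k,\,r+\lceil rk^{-\gamma}\rceil\bigr)>W(k,r)^{4/7}. \]
\end{cor}

\begin{proof}
Let $X$ be a set of $n\le W(k,r)^{4/7}$ integers, and let $D$ be the
set of positive differences of the $k$-term progressions in $X$. Take
$A=B=X$, and let $H$ consist of the pairs $(x,x+6d)$ for which $d>0$
and $x,x+d,\dots,x+6d$ all lie in $X$. For such a pair,
\[ x+(x+6d)=2(x+3d)\qquad\text{and}\qquad x+2(x+6d)=3(x+4d), \]
so each of these expressions takes at most $n$ values. Since $k\ge7$,
the theorem of Katz and Tao gives $\#D\le n^{7/4}\le W(k,r)$. By
Corollary~\ref{cor:inter}, there is a coloring of $\Z$ with
$r+\lceil rk^{-\gamma}\rceil$ colors that has no monochromatic $k$-term
progression with difference in $D$. Its restriction to $X$ is $k$-good.
\end{proof}

\begin{note}
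The trivial bound $\#D\le n^2$ gives the exponent $\frac12$ with no
outside result. The arithmetic Kakeya conjecture (see \cite{gr})
predicts that $\#D\le n^{1+o(1)}$ as $k\to\infty$, which would raise
the exponent to $1-o(1)$.
\end{note}

\begin{note}
Every lower bound for van der Waerden numbers now carries over to
arbitrary sets. For instance, it is shown in \cite{openai} that
$W(k,2)>k^{ck}$ for an absolute constant $c>0$ and all large $k$. Hence
for large $k$ every set of at most $k^{4ck/7}$ integers has a $k$-good
coloring with three colors.
\end{note}

\section{Progression-free subsets of maximum size}\label{sec:dens}

In the last section no difference could be allowed to collapse, and
this is what cost us a power. If a few elements may be discarded, then
the interval can even be shorter than the set that is mapped into it.

\begin{thm}\label{thm:model}
Let $k$ be sufficiently large in terms of $\gamma$. Let $X$ be a set of
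$n\ge1$ integers, and let $m\ge n/\sqrt k$ be an integer. Then there
are a subset $Y\subseteq X$ with
\[ \#Y\ge(1-2k^{-\gamma})\,n \]
and a map $\phi\colon Y\to[m]$ that sends every $k$-term progression in
$Y$ onto a $k$-term progression.
\end{thm}

\begin{proof}
A progression is determined by its two smallest terms, so $X$ contains
at most $\binom n2$ progressions of length $k$. By
Note~\ref{note:coll}, we can choose $\theta$ so that the number of them
whose difference is collapsed is at most
\[ \binom n2\frac2{m(k-1)}\le\frac{n\sqrt k}{k-1}\le nk^{-\gamma}. \]
Delete one term of each of these. Let $\pi$ and $\phi$ be as in
Definition~\ref{defn:phi}. Some label $i\in[s]$ is taken by
$\Lambda(\pi(x))$ for at most $n/s\le nk^{-\gamma}$ elements $x\in X$.
Delete these elements as well, and let $Y$ be what is left.

If $P$ is a $k$-term progression in $Y$, then its difference is not
collapsed. Also the label $i$ is missing from $\pi(P)$, so $\pi(P)$ is
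straight by Theorem~\ref{thm:label}(a). Now apply Lemma~\ref{lem:phi}.
\end{proof}

Composing $\phi$ with a $k$-good coloring of $[m]$, where
$m=W(k,r)-1$, gives a comparison with the interval that needs no extra
color. In particular it applies to Graham's case $r=2$.

\begin{cor}\label{cor:almost}
Let $k$ be sufficiently large in terms of $\gamma$, and let $r\ge1$.
Every set of $n\le\sqrt k\,(W(k,r)-1)$ integers has a $k$-good coloring
with $r$ colors after at most $2k^{-\gamma}n$ of its elements are
removed.
\end{cor}

We end with the proof of \eqref{eq:dens}.

\begin{thm}\label{thm:dens}
Let $0<\gamma<\frac12$, and let $k$ be sufficiently large in terms of
$\gamma$. Then for all $n\ge1$,
\[ G_k(n)\ge(1-3k^{-\gamma})R_k(n). \]
\end{thm}

\begin{proof}
Let $X$ be a set of $n$ integers. Apply Theorem~\ref{thm:model} with
$m=\lceil n/\sqrt k\rceil$ to obtain $Y$ and $\phi$. Let
$A\subseteq[n]$ be a set of size $R_k(n)$ with no $k$-term progression.
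For each integer $t$ with $1-m\le t\le n-1$, put
\[ Y_t=\{y\in Y:\phi(y)+t\in A\}. \]
A $k$-term progression in $Y_t$ would be sent by $\phi+t$ onto one in
$A$, so there is none. Each $y\in Y$ lies in exactly $R_k(n)$ of the
$n+m-1$ sets $Y_t$. Since $m-1<n/\sqrt k$, the largest of these sets
has at least
\[ \frac{\#Y\cdot R_k(n)}{n+m-1}\ge
   \frac{1-2k^{-\gamma}}{1+k^{-1/2}}\,R_k(n)\ge
   (1-3k^{-\gamma})R_k(n) \]
elements.
\end{proof}

\begin{cor}
We have
\[ \lim_{k\to\infty}\ \inf_{n\ge1}\ \frac{G_k(n)}{R_k(n)}=1. \]
\end{cor}

\begin{proof}
Taking $X=[n]$ shows that $G_k(n)\le R_k(n)$. The lower bound is
Theorem~\ref{thm:dens}.
\end{proof}

\end{document}
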